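# A short proof of the Ichim–Römer theorem on canonical modules of toric face rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ichim and Römer characterized the Cohen–Macaulay toric face rings whose canonical module is a multigraded ideal. We give a short proof from textbook facts. Dualizing one short exact sequence identifies the canonical module with the module of top cellular cycles. The embedding is then explicit: if $z$ is a chain filling the boundary cycle of the fan, then every top cycle is a multiple of $z$.

## 1. The theorem

Let $K$ be a field, and let $\Sigma$ be a rational pointed fan of dimension $n$ in $\mathbb R^d$, with support $|\Sigma|$. Fans and subfans are finite and nonempty. The *toric face ring* $R=K[\Sigma]$ has $K$-basis $\{x^a: a\in|\Sigma|\cap\mathbb Z^d\}$. The product $x^ax^b$ is $x^{a+b}$ if $a$ and $b$ lie in a common cone, and is $0$ otherwise. For a subfan $\Sigma'$, let $\mathfrak q_{\Sigma'}$ be the kernel of $R\to K[\Sigma']$.

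"Graded" means $\mathbb Z^d$-graded, and graded maps preserve degrees. We abbreviate Cohen–Macaulay to CM, and call $\Sigma$ CM if $R$ is. In that case $\omega=\omega_R$ denotes the graded canonical module.

Cones of dimension $n$ are *facets*, and cones of dimension $n-1$ are *ridges*. A ridge is *free* if it lies in exactly one facet. We write $\partial\Sigma$ for the set of all faces of free ridges. The fan is *Euler* if it is pure and
$$\sum_{E\in\Sigma,\ E\supseteq C}(-1)^{n-\dim E}=1\qquad\text{for all }C\in\Sigma .$$

Fix an incidence function $\varepsilon$ on $\Sigma$. It gives the cellular boundary
$$\partial e_C=\sum_{C'}\varepsilon(C,C')\,e_{C'},$$
where $C'$ runs over the codimension-one faces of $C$ and $\varepsilon(C,C')=\pm1$. Let $\mathcal C^\bullet_{\operatorname{star}(C)}$ be the cochain complex whose $i$-th term has as $K$-basis the $(i+1)$-dimensional cones containing $C$, with differential given by $\varepsilon$. Put
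$$h(C)=h_\Sigma(C)=\dim_K\tilde H^{n-1}\big(\mathcal C^\bullet_{\operatorname{star}(C)}\big).$$

**Theorem.** *Suppose that $R=K[\Sigma]$ is CM. The following are equivalent.*

* (i) *$\Sigma$ is not Euler, and there is a graded embedding $\omega\to R$.*
* (ii) *There is an $(n-1)$-dimensional CM Euler subfan $\Sigma'$ such that $h(C)=0$ for $C\in\Sigma'$ and $h(C)=1$ for $C\in\Sigma\setminus\Sigma'$.*
* (iii) *Every ridge lies in at most two facets, and some nonzero $K$-linear combination of free ridges is a cycle.*

*In this case $\Sigma'=\partial\Sigma$, the image of the embedding is $\mathfrak q_{\Sigma'}$, and $\omega_{K[\Sigma']}\cong K[\Sigma']$ as graded modules. If the image is a principal ideal, then $R$ is Gorenstein.*

### Previous work

The equivalence (i)⇔(ii), together with the last sentence, is the main theorem of Ichim and Römer [IR09, Theorem 3.1]. For Stanley–Reisner rings see [BH, §5.7], where the case of manifolds is due to Hochster.

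The proof in [IR09] is the only proof of the full theorem that I know. It uses local duality and three results from [IR07]:

* a Hochster-type formula for the local cohomology of $K[\Sigma]$;
* the resulting Reisner-type criterion for the CM property;
* the theorem that CM Euler fans are Gorenstein.

To prove (ii)⇒(i), it attaches a cone over $\Sigma'$ to $\Sigma$, which gives a new fan in $\mathbb R^{d+1}$. It computes the cohomology of all stars of this fan in three cases, concludes that the new ring is Gorenstein, and recovers $\omega$ as an annihilator in that ring.

There are related results by other methods. Gräbe [G1, G2] described the canonical module of a Stanley–Reisner ring by relative cycles and treated quasi-manifolds. Okazaki and Yanagawa [OY, §6] studied canonical modules of toric face rings through constructible sheaves and Poincaré–Verdier duality. Ehrenborg and Karu [EK] studied the poset analogue of (ii), which they call near-Gorenstein\*.

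### What is new

The proof below uses no result of [IR07] or [IR09]. It needs none of the three results listed above, no enlarged fan, and no sheaves or derived categories. There are two simplifications.

1. The implication (ii)⇒(i) becomes linear algebra on facets and ridges. It uses only the formally weaker condition (iii), so the CM and Euler properties of the boundary follow from the existence of one cycle.
2. The only link we need between $\omega$ and the fan is an Ishida-type cellular resolution, Proposition 2. Its statement is known [IR07, Corollary 5.2] (see also [I]) and is derived there from a computation of local cohomology. We prove it by a short induction on dimension.

The implication (i)⇒(ii) is essentially that of [IR09], and it uses the same lemma as our induction. The idea that an orientation cycle identifies $\omega$ with an ideal goes back to Gräbe. Lemma 3 is a case of Hartshorne's connectedness theorem [H]; we include its proof.

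## 2. Textbook facts

For $C\in\Sigma$ put $\mathfrak p_C=(x^a:a\notin C)$. Then $K[C]:=R/\mathfrak p_C=K[C\cap\mathbb Z^d]$ is a domain of dimension $\dim C$. Depth is measured at the graded maximal ideal $\mathfrak p_0$. We use the depth lemma [BH, 1.2.9] and the three facts below. As in [IR09], canonical duality is used in its $\mathbb Z^d$-graded form.

**(A) Canonical duality** [BH, 3.3.7, 3.3.10, §3.6]. If $R$ is CM, then $\omega$ is a maximal CM module and the natural map $R\to\operatorname{Hom}_R(\omega,\omega)$ is bijective. If $B$ is a graded CM quotient ring of $R$ of dimension $n-t$, then $\operatorname{Ext}^t_R(B,\omega)\cong\omega_B$, and $\operatorname{Ext}^j_R(B,\omega)=0$ for $j\ne t$.

**(B) A single cone** (Hochster, Danilov, Stanley) [BH, 6.3.5]. The ring $K[C]$ is CM. Its graded canonical module is the ideal $\omega_C$ spanned by the $x^a$ with $a\in\operatorname{relint}C$. In the Stanley–Reisner case, this is just the formula for the canonical module of a polynomial ring.

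**(C) A polytope is acyclic** [BH, 6.2.4]. In particular, if $C\ne0$, then every cycle that is a $K$-linear combination of codimension-one faces of $C$ is a scalar multiple of $\partial e_C$.

## 3. The canonical module consists of the top cycles

From now on $R$ is CM.

**Lemma 1.** *Let $I\subsetneq R$ be a graded ideal that is a maximal CM module, and suppose $\dim R/I<n$. Then $R/I$ is CM of dimension $n-1$, and there is a graded exact sequence*
$$0\to\omega=\operatorname{Hom}_R(R,\omega)\xrightarrow{\text{restriction}}\operatorname{Hom}_R(I,\omega)\to\omega_{R/I}\to0 .$$

*Proof.* The depth lemma for $0\to I\to R\to R/I\to0$ gives $\operatorname{depth}R/I\ge n-1$, which proves the first claim. Now apply $\operatorname{Hom}_R(-,\omega)$ and use (A). ∎

Put
$$D_i=\bigoplus_{\dim C=i}K[C]\,e_C ,$$
and extend $\partial$ to $R$-linear maps $\partial_i:D_i\to D_{i-1}$.

**Proposition 2.** *There is a graded exact sequence*
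$$0\to\omega\to D_n\xrightarrow{\ \partial\ }D_{n-1}\xrightarrow{\ \partial\ }\cdots\xrightarrow{\ \partial\ }D_0\to0 .$$

*Proof.* We use induction on $n$. For $n=0$ we have $\omega=K=D_0$.

Let $n>0$, and let $I$ be the ideal spanned by the monomials in the relative interiors of the facets. Then $R/I$ is the toric face ring of the $(n-1)$-skeleton of $\Sigma$. Also $I=\bigoplus_F\omega_F$, the sum over all facets, so $I$ is maximal CM by (B).

A homomorphism $\omega_F\to\omega$ takes values in the submodule killed by $\mathfrak p_F$. By (A), this submodule is
$$(0:_\omega\mathfrak p_F)=\operatorname{Hom}_R(K[F],\omega)\cong\omega_F. \tag{1}$$
Hence $\operatorname{Hom}_R(\omega_F,\omega)\cong\operatorname{Hom}_{K[F]}(\omega_F,\omega_F)=K[F]$, and so $\operatorname{Hom}_R(I,\omega)\cong D_n$.

By Lemma 1 the skeleton is CM, so the induction hypothesis applies to it. Splicing its sequence with that of Lemma 1 gives a graded exact sequence
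$$0\to\omega\to D_n\xrightarrow{\ \delta\ }D_{n-1}\xrightarrow{\ \partial\ }\cdots\xrightarrow{\ \partial\ }D_0\to0 .$$

It remains to compare $\delta$ with $\partial_n$. The element $\delta e_F$ is a cycle of degree $0$ killed by $\mathfrak p_F$. If $e_G$ occurs in it, then $\mathfrak p_F\subseteq\mathfrak p_G$, that is, $G\subseteq F$. By (C), $\delta e_F=\lambda_F\,\partial e_F$ for some $\lambda_F\in K$.

If $\lambda_F$ were $0$, then $e_F$ would be a nonzero element of degree $0$ in the module (1). This is impossible, since $0\notin\operatorname{relint}F$. So $\delta$ and $\partial_n$ differ only by the automorphism $e_F\mapsto\lambda_Fe_F$ of $D_n$. ∎

**We now identify $\omega$ with $\ker\partial_n\subseteq D_n$.**

Clearly $\omega_a=0$ for $a\notin|\Sigma|$. For a lattice point $a\in\operatorname{relint}C$, the degree $a$ part of $D_\bullet$ has basis $\{x^ae_E:E\supseteq C\}$. It is the $K$-dual of $\mathcal C^\bullet_{\operatorname{star}(C)}$, with $D_i$ corresponding to $\mathcal C^{i-1}$. Taking its top homology and its Euler characteristic gives
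$$\dim_K\omega_a=h(C)=\sum_{E\supseteq C}(-1)^{n-\dim E}\qquad(a\in\operatorname{relint}C\cap\mathbb Z^d). \tag{2}$$

We record three special cases of (2).

* **(2a)** A maximal cone $C$ has $h(C)\neq0$, so it is a facet and $h(C)=1$. Thus $\Sigma$ is pure.
* **(2b)** A ridge $G$ lying in exactly $r$ facets has $h(G)=r-1$.
* **(2c)** $\Sigma$ is Euler if and only if $h(C)=1$ for all $C$. This holds in particular if $\omega\cong R$ as graded modules.

**Lemma 3.** *Any two facets containing a cone $C$ are joined by a sequence of facets containing $C$ in which consecutive facets share a ridge.*

*Proof.* Otherwise the facets containing $C$ fall into two nonempty classes with no ridge in common. Localize at $\mathfrak p=\mathfrak p_C$. Only the summands $K[E]e_E$ with $E\supseteq C$ survive, so $\omega_{\mathfrak p}=(\ker\partial_n)_{\mathfrak p}$ is a direct sum of two modules, one for each class. Both are nonzero, since the summand for the class of $F$ contains $(\omega_F)_{\mathfrak p}\,e_F\ne0$. But $\operatorname{End}(\omega_{\mathfrak p})=R_{\mathfrak p}$ by (A), and a local ring has no nontrivial idempotents. ∎

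## 4. Proof of the theorem

**(i)⇒(ii).** Let $I\cong\omega$ be the image of the embedding. Since $\dim_KR_a\le1$, formula (2) shows that $h$ takes only the values $0$ and $1$. It also shows that $I$ is spanned by the monomials in the relative interiors of the cones with $h=1$.

Put $\Sigma'=\{C:h(C)=0\}$. This set is nonempty by (2c) and contains no facet by (2a). It is closed under taking faces. Indeed, let $C'$ be a face of $C$, and take lattice points $a'\in\operatorname{relint}C'$ and $a\in\operatorname{relint}C$. If $x^{a'}\in I$, then $x^{a+a'}\in I$, and $a+a'\in\operatorname{relint}C$. So $\Sigma'$ is a subfan of dimension less than $n$, and $I=\mathfrak q_{\Sigma'}$.

By Lemma 1, $K[\Sigma']=R/I$ is CM of dimension $n-1$, and its canonical module is the cokernel of the restriction map
$$I=\operatorname{Hom}_R(R,I)\longrightarrow\operatorname{Hom}_R(I,I)=R .$$
This map is the inclusion. Hence $\omega_{K[\Sigma']}\cong K[\Sigma']$, and $\Sigma'$ is Euler by (2c) applied to $\Sigma'$.

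**(ii)⇒(iii).** By (2b), every ridge lies in at most two facets, and the ridges belonging to $\Sigma'$ are free. By (2c) applied to $\Sigma'$, we have $h_{\Sigma'}(0)=1$. So some nonzero combination of these ridges is a cycle.

**(iii)⇒(i).** A free ridge exists and has $h=0$, so $\Sigma$ is not Euler.

Let $y\in(D_{n-1})_0$ be a nonzero cycle involving only free ridges. By Proposition 2,
$$y=\partial z\qquad\text{for some } z=\sum_Fz_Fe_F\neq0,\quad z_F\in K .$$
We show that $\omega\subseteq Rz\cong R$, using one observation twice.

> $(*)$ Let $w=\sum_{F\ni a}w_Fx^ae_F\in(D_n)_a$, and suppose that $\partial w$ involves only free ridges. If $w_F=0$ for one facet $F\ni a$, then $w=0$.

To see this, let two distinct facets $F,F'\ni a$ share a ridge $G=F\cap F'$. Then $G$ contains $a$, is not free, and lies in no third facet. The coefficient of $x^ae_G$ in $\partial w$ is therefore $\pm w_F\pm w_{F'}$, and it vanishes. So $w_{F'}=\pm w_F$. Now $(*)$ follows from Lemma 3, applied to the smallest cone containing $a$.

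First apply $(*)$ to $z$. It shows that all $z_F$ are nonzero. Since $\Sigma$ is pure, $x^az\ne0$ for every monomial $x^a\in R$. Hence $f\mapsto fz$ is a graded isomorphism $R\to Rz$.

Next let $w\in\omega_a$ with $a\in|\Sigma|$, and choose a facet $F\ni a$. The element $w-(w_F/z_F)\,x^az$ has coefficient $0$ at $F$, and its boundary is a multiple of $y$. By $(*)$ it is zero. Thus $\omega\subseteq Rz\cong R$, which is the required embedding.

**The remaining assertions.** Condition (ii) determines $\Sigma'$ as $\{C:h(C)=0\}$. This fan is pure of dimension $n-1$, so it equals $\partial\Sigma$ by (2b). We saw in (i)⇒(ii) that the image of the embedding is $\mathfrak q_{\Sigma'}$ and that $\omega_{K[\Sigma']}\cong K[\Sigma']$. If the image is principal, then $\omega$ is cyclic. It is also faithful by (A), so it is free of rank one, and $R$ is Gorenstein. ∎

**Remark.** The argument also recovers the Gorenstein theorem that [IR09] takes as an input. If $\Sigma$ is CM and Euler, then every ridge lies in two facets and $\omega_0\neq0$. Take $0\ne z\in\omega_0$. The same two applications of $(*)$ give $\omega=Rz\cong R$.

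## 5. Manifolds with boundary

Condition (iii) also shortens the proof of the main application in [IR09] (Theorem 1.1 there), because only ridges have to be examined.

**Corollary.** *Let $K[\Sigma]$ be CM. Suppose that $X=|\Sigma|\cap S^{d-1}$ is a manifold with nonempty boundary, and let $\Sigma'$ be the subfan with $\partial X=|\Sigma'|\cap S^{d-1}$. The following are equivalent.*

* (a) *$\omega\cong\mathfrak q_{\Sigma'}$ as graded modules.*
* (b) *$K[\Sigma']$ is Gorenstein and $\omega_{K[\Sigma']}\cong K[\Sigma']$ as graded modules.*
* (c) *$\Sigma'$ is CM and Euler.*

*Proof.* Let $G$ be a ridge lying in $r$ facets. Near a point of $X\cap\operatorname{relint}G$, the space $X$ consists of $r$ half-spaces of dimension $n-1$ glued along their boundaries. Its top local homology there has rank $r-1$. Since $X$ is a manifold, $r=1$ if $G\in\Sigma'$ and $r=2$ otherwise. Moreover, $\Sigma'$ is pure of dimension $n-1$, because $\partial X$ is a nonempty $(n-2)$-manifold. Hence $\Sigma'=\partial\Sigma$.

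If (a) holds, then $h(0)=\dim_K\omega_0=0$. So (i) holds, and the theorem gives (b). Next, (b) implies (c) by (2c). Finally, if (c) holds, then $h_{\Sigma'}(0)=1$. So (iii) holds, and the theorem gives (a). ∎
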